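\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} #2\par\nopagebreak\smallskip}

\title{Stability of gravitational Vlasov-Poisson ground states\\ by convexity in the inverse radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemou, M\'ehats and Rapha\"el proved that every minimizer of the energy under subcritical mass and Casimir constraints is orbitally stable for the gravitational Vlasov-Poisson system, classical or relativistic. We give a short proof of their theorem under the same hypotheses. The main observation is that the energy is convex when the level sets of two equimeasurable minimizers are interpolated in the variable $1/|x|$. Two such minimizers are therefore translates of each other. Compactness follows from averaging the energy over balls. The proof needs no Euler-Lagrange equation, no regularity of the minimizers and no concentration compactness alternative.
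\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

A collisionless self-gravitating gas in $\R^3$ is described by a density $f(t,x,v)\ge0$ which solves the gravitational Vlasov-Poisson system
\begin{equation}\label{vp}
\partial_t f+\nabla\gamma_c(v)\cdot\nabla_x f-\nabla\phi_f\cdot\nabla_v f=0,\qquad f(0)=f_0,
\end{equation}
where
\[
\phi_f=-\frac1{4\pi|x|}\star\rho_f,\qquad \rho_f=\int_{\R^3}f\,dv,\qquad
\gamma_c(v)=\frac{|v|^2}{1+\sqrt{1+|v|^2/c^2}}.
\]
The parameter $c\in(0,+\infty]$ is the speed of light. In the classical case $\gamma_\infty(v)=|v|^2/2$, and in the relativistic case $\gamma_c(v)=c^2(\sqrt{1+|v|^2/c^2}-1)$. The Hamiltonian is $\calH_c=T-D$, with
\[
T(f)=\int_{\R^6}\gamma_c f,\qquad
D(f)=\frac12|\nabla\phi_f|_{L^2}^2=\frac1{8\pi}\iint\frac{\rho_f(x)\rho_f(x')}{|x-x'|}\,dx\,dx'.
\]

Let $\calC^1_0$ be the set of nonnegative, compactly supported $\calC^1$ functions on $\R^6$. Let $\calC^1_{0,rad}$ consist of those which are radial, meaning that $f(Ax,Av)=f(x,v)$ for all rotations $A$. We use the following facts about the Cauchy problem.
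\begin{itemize}
\item If $c=+\infty$, each $f_0\in\calC^1_0$ launches a unique global classical solution \cite{Pf,LP}.
\item If $c<+\infty$, each $f_0\in\calC^1_{0,rad}$ launches a unique maximal classical solution, which is radial. It may blow up \cite{GS}, but it is global if $T(f(t))$ is bounded on its lifespan \cite[Section 4]{HR}.
\item These solutions conserve $\calH_c$, and $f(t)$ is \emph{equimeasurable} with $f_0$, that is, $\meas\{f(t)>\tau\}=\meas\{f_0>\tau\}$ for all $\tau>0$.
\end{itemize}

For $c=+\infty$, the variational theory of stable steady states was developed by Wolansky \cite{Wol}, Guo and Rein \cite{GR1,GR2} and Schaeffer \cite{S}, and with two constraints in \cite{LMR1,SS}. Lemou, M\'ehats and Rapha\"el \cite{LMR} treated all $c\le+\infty$. They showed that each minimizer is stable by itself, without knowing whether it is unique. Their idea is that only minimizers equimeasurable with the given one can attract nearby solutions. After a concentration compactness argument \cite{PLL}, they derive the Euler-Lagrange equation, find the signs of the multipliers and prove that the potential is $\calC^2$. An expansion at the centre and ODE uniqueness then leave at most two equimeasurable minimizers, and continuity in time concludes.

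For the classical kinetic energy, Lemou, M\'ehats and Rigault \cite{LMRi} later removed the ODE argument. They still need to represent the minimizer as a function of the microscopic energy, with a continuous potential. Wider classes of steady states are covered in \cite{LMR2} for $c=+\infty$ and in \cite{HR,Ri} for $c<+\infty$. These works start from a regular steady state and rely on coercivity estimates of Antonov type. Our purpose is to prove the theorem of \cite{LMR} directly from minimality.

\subsection{Statement of the results}

As in \cite{LMR}, let $j:\R\to\R_+$ be an even function such that:

\smallskip
\noindent(B1) $j$ is $\calC^1$ and strictly convex, and $j(0)=j'(0)=0$;

\noindent(B2) $j(t)\ge Ct^p$ for $t\ge0$, for some $C>0$ and $p>3/2$;

\noindent(B3) $p_1\le tj'(t)/j(t)\le p_2$ for $t>0$, for some $p_1,p_2>3/2$.

\smallskip
\noindent Integrating (B3) gives
\begin{equation}\label{growth}
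b^{p_1}j(t)\le j(bt)\le b^{p_2}j(t)\qquad\text{for } b\ge1.
\end{equation}
Write $M(f)=|f|_{L^1}$ and $J(f)=|j(f)|_{L^1}$. The energy space is
\[
\calE_j=\{f\ge0:\ |f|_{\calE_j}:=|f|_{L^1}+|j(f)|_{L^1}+|\gamma_cf|_{L^1}<+\infty\}.
\]
Let $K_j>0$ be the best constant in the standard interpolation inequality
\begin{equation}\label{interp}
D(f)\le\sigma(f)\int_{\R^6}|v|f,\qquad
\sigma(f)=\frac1{2K_j}\,M(f)^{\frac{2p-3}{3(p-1)}}J(f)^{\frac1{3(p-1)}},
\end{equation}
see Remark \ref{rkK}. Throughout the paper, $M_1,M_j>0$ and $c\in(0,+\infty]$ satisfy
\begin{equation}\label{sub}
M_1^{\frac{2p-3}{3(p-1)}}M_j^{\frac1{3(p-1)}}<2cK_j .
\end{equation}
A \emph{ground state} is a minimizer of
\begin{equation}\label{min}
I=\inf\{\calH_c(f):\ f\in\calE_j,\ M(f)=M_1,\ J(f)=M_j\}.
\end{equation}
Translations always act on $x$ alone, and $f(\cdot+y)$ stands for $f(x+y,v)$.

\begin{proposition}[Existence of ground states and compactness]\label{compact}
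The infimum $I$ is finite. Let $f_n\in\calE_j$ satisfy
\begin{equation}\label{minseq}
M(f_n)\to M_1,\qquad J(f_n)\to M_j,\qquad \calH_c(f_n)\to I.
\end{equation}
Then $|f_n(\cdot+y_n)-Q|_{\calE_j}\to0$ along a subsequence, for some $y_n\in\R^3$ and some ground state $Q$. If the $f_n$ are radial, one can take $y_n=0$.
\end{proposition}

The main result is Theorem 1.2 of \cite{LMR}.

\begin{theorem}[Orbital stability]\label{main}
Assume {\rm(B1)--(B3)} and \eqref{sub}, and let $Q$ be any ground state. For every $\eps>0$ there is $\delta>0$ with the following property.

\smallskip
\noindent i) Classical case $c=+\infty$. If $f_0\in\calC^1_0$ and $|f_0-Q|_{\calE_j}\le\delta$, then there are $x(t)\in\R^3$ such that the solution of \eqref{vp} satisfies
\[
|f(t,\cdot+x(t))-Q|_{\calE_j}<\eps\qquad\text{for all }t\ge0.
\]
ii) Relativistic case $c<+\infty$. If $f_0\in\calC^1_{0,rad}$ and $|f_0-Q|_{\calE_j}\le\delta$, then the solution of \eqref{vp} is global and
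\[
|f(t)-Q|_{\calE_j}<\eps\qquad\text{for all }t\ge0.
\]
\end{theorem}

The new step is the proof that equimeasurable ground states coincide up to translation (Proposition \ref{unique}). After centring, each level set of a ground state has the form $\{|v|<w(|x|)\}$. Label its shells $|x|=r$ by the phase space volume $m$ which they enclose, and put $s=1/r$ and $W=w(r)$. Then $-\partial_ms$ is a constant multiple of $s^4/W^3$, which is a convex function of $(s,W)$. Moreover, two shells interact through $-\min(s,s')$, which is also convex. Averaging the functions $s$ of two different ground states therefore lowers the energy.

Several ingredients are borrowed. Stability is deduced from compactness as in Cazenave and Lions \cite{CL}. The use of equimeasurability and the dilation in Lemma \ref{scaling} come from \cite{LMR}; no result of that paper is assumed. Averaging over translates of a window is a familiar device for Coulomb systems \cite{CLY,GrS}. Our interpolation is a form of McCann's displacement convexity \cite{McC}, and the inequality behind it reflects the fact that $s^{-4}ds\,dv$ is a convex measure in the sense of Borell \cite{Bo}. Radial transport and interpolation of level sets have been used to prove uniqueness for aggregation-diffusion equations \cite{CCH,DYY}. To our knowledge, convexity in $1/|x|$ has not been used for \eqref{vp} before.

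\section{Existence of ground states}

In this section we prove Proposition \ref{compact}.

\subsection{Properties of the energy and of its infimum}

By \eqref{sub}, we can fix numbers $\alpha<\beta<c$ such that $\sigma(f)\le\alpha$ whenever $(M(f),J(f))$ is close enough to $(M_1,M_j)$. Since
$\beta|v|\le\gamma_\beta(v)+\beta^2\le\gamma_c(v)+\beta^2$,
inequality \eqref{interp} gives for such $f\in\calE_j$
\begin{equation}\label{coercive}
\calH_c(f)\ge(1-\alpha/\beta)\,T(f)-\alpha\beta M(f).
\end{equation}
The next lemma is standard.

\begin{lemma}[Weak limits]\label{weak}
Let $f_n$ be bounded in $\calE_j$ and converge weakly in $L^1$ to $f$. Then
\[
T(f)\le\liminf T(f_n),\qquad J(f)\le\liminf J(f_n),\qquad D(f)=\lim D(f_n).
\]
\end{lemma}

\begin{proof}
On nonnegative functions, $T$ and $J$ are convex, and lower semicontinuous in $L^1$ by Fatou's lemma. Hence they are weakly lower semicontinuous.

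For $g\in\calE_j$ put $h(x)=\int(g^p+|v|g)\,dv$. Splitting at $|v|=R$ gives $\rho_g\le CR^{3(p-1)/p}h^{1/p}+h/R$. The choice $R=h^{(p-1)/(4p-3)}$ yields
\begin{equation}\label{rho}
\int_{\R^3}\rho_g^q\le C\int_{\R^6}(g^p+|v|g),\qquad q=\frac{4p-3}{3p-2}\in\Big(\frac65,\frac43\Big).
\end{equation}
So $\rho_{f_n}$ and $\rho_f$ are bounded in $L^q$. Replace the kernel $|x|^{-1}$ of $D$ by $\min(|x|^{-1},N)$. The difference of the kernels tends to $0$ in $L^\ell$ as $N\to\infty$, where $\ell=\frac q{2(q-1)}\in(2,3)$. By Young's inequality, the resulting error in $D(f_n)$ and $D(f)$ tends to $0$ uniformly in $n$. For fixed $N$ the kernel is bounded and continuous. We can then pass to the limit in $n$, since $\rho_{f_n}\to\rho_f$, and therefore $\rho_{f_n}\otimes\rho_{f_n}\to\rho_f\otimes\rho_f$, narrowly as measures.
\end{proof}

\begin{Rk}\label{rkK}
By \eqref{rho} and the Hardy-Littlewood-Sobolev inequality $D(g)\le C|\rho_g|_{L^{6/5}}^2$, the functional $D$ is bounded on the set where $|g|_{L^1}=|g|_{L^p}=||v|g|_{L^1}=1$. Rescaling $g$, $x$ and $v$, and using (B2), one obtains \eqref{interp} with $K_j>0$.
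\end{Rk}

We now relax the constraints. Put
\[
\calK=\{f\in\calE_j:\ M(f)\le M_1,\ J(f)\le M_j\},\qquad \eta=\frac{2p_1-3}{3(p_1-1)}>0.
\]

\begin{lemma}[Relaxed constraints]\label{scaling}
We have $-\infty<I<0$ and
\begin{equation}\label{lower}
\calH_c(f)\ge\big(M(f)/M_1\big)^{1+\eta}\,I\qquad\text{for all }f\in\calK.
\end{equation}
Any $f\in\calK$ with $\calH_c(f)\le I$ is a ground state.
\end{lemma}

\begin{proof}
Let $f\in\calK\setminus\{0\}$ and $\theta=M(f)/M_1\le1$. For $a>0$, the function $f_a(x,v)=af((a\theta)^{1/3}x,v)$ satisfies
\[
M(f_a)=M_1,\qquad J(f_a)=\frac{J(af)}{a\theta},\qquad
\calH_c(f_a)=\frac{T(f)}\theta-\frac{a^{1/3}}{\theta^{5/3}}D(f).
\]
By \eqref{growth}, $J(f_a)$ is continuous in $a$, tends to $+\infty$ with $a$, and is at most $J(f)$ at $a_0=\theta^{1/(p_1-1)}$. Hence $J(f_a)=M_j$ for some $a\ge a_0$, and
\[
I\le\calH_c(f_a)\le\calH_c(f_{a_0})=\theta^{-1}T(f)-\theta^{-1-\eta}D(f)\le\theta^{-1-\eta}\calH_c(f).
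\]
Since $I>-\infty$ by \eqref{coercive}, this proves \eqref{lower}. The inequality is strict if $J(f)<M_j$, because then $a>a_0$.

If $f$ has compact support, then $f(x/\lambda,\lambda v)\in\calK$ has energy at most $C\lambda^{-2}-\lambda^{-1}D(f)$. This is negative for large $\lambda$, so $I<0$ by \eqref{lower}. Finally, if $f\in\calK$ and $\calH_c(f)\le I$, then $\theta=1$ and equality holds in \eqref{lower}. Thus $J(f)=M_j$.
\end{proof}

\subsection{The localization argument}

For $R>0$, let $\Theta_R(f)=M_1^{-1}\sup_y\int_{B(y,R)}\rho_f$. The following estimate shows that a function of nearly minimal energy has most of its mass in one ball.

\begin{lemma}[Localization]\label{local}
For $f\in\calK$ and $R>0$,
\[
\calH_c(f)\ge\Theta_R(f)^\eta\,I-M_1^2/R.
\]
\end{lemma}

\begin{proof}
Let $f_y=f\,\one_{x\in B(y,R)}\in\calK$, and write $\langle G\rangle=\frac3{4\pi R^3}\int_{\R^3}G(f_y)\,dy$ for a functional $G$. By Fubini's theorem, $\langle M\rangle=M(f)$ and $\langle T\rangle=T(f)$. The set $B(x,R)\setminus B(x',R)$ has volume at most $\pi R^2|x-x'|$, so
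\[
\langle D\rangle\ge\frac1{8\pi}\iint\Big(1-\frac{3|x-x'|}{4R}\Big)\frac{\rho_f(x)\rho_f(x')}{|x-x'|}\,dx\,dx'\ge D(f)-\frac{M_1^2}R.
\]
By \eqref{lower} and $I<0$, we have $\calH_c(f_y)\ge\Theta_R(f)^\eta\, I\,M(f_y)/M_1$. Therefore
\[
\calH_c(f)+M_1^2/R\ge\langle\calH_c\rangle\ge\Theta_R(f)^\eta\, I.\qedhere
\]
\end{proof}

\medskip\noindent{\bf Proof of Proposition \ref{compact}.}

\step1{Tightness.}
The sequence $f_n$ is bounded in $\calE_j$ by \eqref{coercive}. Let
\[
\lambda_n=\min\{1,\ M_1/M(f_n),\ M_j/J(f_n)\}.
\]
Then $\lambda_n\to1$, $\lambda_nf_n\in\calK$ and $\calH_c(\lambda_nf_n)\to I$. Lemma \ref{local}, applied to $\lambda_nf_n\le f_n$, gives
\[
\liminf_{n\to\infty}\Theta_R(f_n)^\eta\ge1-\frac{M_1^2}{|I|R}\qquad\text{for all }R>0.
\]
So there are $R_0$ and $y_n$ such that $B(y_n,R_0)$ carries more than half of the mass of $f_n$ for large $n$. Given $\eps\in(0,1/2)$, there is also $R$ such that, for large $n$, some ball of radius $R$ carries more than $(1-\eps)M(f_n)$. The two balls must meet, so the second lies in $B(y_n,R_0+2R)$. Hence $f_n(\cdot+y_n)$ is tight in $x$.

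If $f_n$ is radial, then $B(-y_n,R_0)$ also carries more than half of the mass. Thus $|y_n|\le R_0$, and we may replace $y_n$ by $0$. From now on we write $f_n$ for $f_n(\cdot+y_n)$.

\step2{Convergence.}
The sequence is tight in $v$ because $T(f_n)$ is bounded, and it is bounded in $L^p$ by (B2). By the Dunford-Pettis theorem, a subsequence converges weakly in $L^1$ to some $Q$. Lemma \ref{weak} gives $Q\in\calK$ and $\calH_c(Q)\le I$, so $Q$ is a ground state by Lemma \ref{scaling}. As $D(f_n)\to D(Q)$, it follows that
\begin{equation}\label{norms}
M(f_n)\to M(Q),\qquad J(f_n)\to J(Q),\qquad T(f_n)\to T(Q).
\end{equation}

We finish with the usual strict convexity argument. The functions
\[
\tfrac12j(f_n)+\tfrac12j(Q)-j\big(\tfrac12(f_n+Q)\big)\ge0
\]
tend to $0$ in $L^1$, by \eqref{norms} and the weak lower semicontinuity of $J$. Along a subsequence they tend to $0$ almost everywhere. For fixed $b$, the function $a\mapsto\frac12j(a)+\frac12j(b)-j(\frac{a+b}2)$ vanishes at $b$ and increases strictly as $a$ moves away from $b$. Hence $f_n\to Q$ almost everywhere. By \eqref{norms} and Scheff\'e's lemma, $f_n\to Q$, $\gamma_cf_n\to\gamma_cQ$ and $j(f_n)\to j(Q)$ in $L^1$. Finally $j(f_n-Q)\le|j(f_n)-j(Q)|$, because $j$ is even and is superadditive on $\R_+$. Thus $|f_n-Q|_{\calE_j}\to0$.\qed

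\section{Orbital stability of the ground states}

We first deduce Theorem \ref{main} from the following statement, and then prove it.

\begin{proposition}[Uniqueness of equimeasurable ground states]\label{unique}
For any $c\in(0,+\infty]$, two equimeasurable ground states are translates of each other.
\end{proposition}

We shall use twice that a nonzero integrable function on $\R^3$ has at most one centre of symmetry. Indeed, a function which is even about two distinct points is periodic.

\subsection{Proof of Theorem \ref{main}}

Suppose that, for some $\eps>0$, the conclusion fails for a sequence of data $f_0^n$ with $|f_0^n-Q|_{\calE_j}\to0$. We may assume that $f_0^n\to Q$ almost everywhere. By convexity and \eqref{growth},
\[
j(f_0^n)\le2^{p_2-1}\big(j(f_0^n-Q)+j(Q)\big).
\]
The right-hand side converges in $L^1$, so $J(f_0^n)\to M_j$ by generalized dominated convergence. Clearly $M(f_0^n)\to M_1$ and $T(f_0^n)\to T(Q)$, and Lemma \ref{weak} gives $D(f_0^n)\to D(Q)$. Hence $f_0^n$ satisfies \eqref{minseq}.

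For large $n$, the conservation laws and \eqref{coercive} bound the kinetic energy of the solution $f^n$, which is therefore global. So there are times $t_n$ such that $g_n=f^n(t_n)$ satisfies
\begin{equation}\label{far}
|g_n(\cdot+y)-Q|_{\calE_j}\ge\eps,
\end{equation}
for all $y\in\R^3$ in case i), and for $y=0$ in case ii).

By the conservation laws, $g_n$ also satisfies \eqref{minseq}. By Proposition \ref{compact}, a subsequence of $g_n(\cdot+y_n)$ converges in $\calE_j$ to a ground state $\tilde Q$, with $y_n=0$ in case ii). For every $\tau>0$,
\[
\int(\tilde Q-\tau)_+=\lim\int(g_n-\tau)_+=\lim\int(f_0^n-\tau)_+=\int(Q-\tau)_+ .
\]
Taking right derivatives in $\tau$ shows that $\tilde Q$ and $Q$ are equimeasurable. By Proposition \ref{unique}, $Q=\tilde Q(\cdot+z)$ for some $z\in\R^3$.

In case i), this contradicts \eqref{far} with $y=y_n+z$. In case ii), both $Q$ and $\tilde Q$ are limits of radial functions, so $\rho_Q$ and $\rho_{\tilde Q}$ are even. Hence $z=0$, which again contradicts \eqref{far}.\qed

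\subsection{Uniqueness of equimeasurable ground states}

We need the rearrangement inequality of Riesz, with Lieb's description of the equality case \cite[Theorems 3.7 and 3.9]{LL}. If $g,h\in L^1(\R^3)$ are nonnegative and nonzero, and $g^*,h^*$ are their symmetric decreasing rearrangements, then
\begin{equation}\label{riesz}
\iint\frac{g(x)h(x')}{|x-x'|}\,dx\,dx'\le\iint\frac{g^*(x)h^*(x')}{|x-x'|}\,dx\,dx'.
\end{equation}
If both sides are finite and equal, then $g=g^*(\cdot-z)$ and $h=h^*(\cdot-z)$ for a common $z\in\R^3$.

\medskip\noindent{\bf Proof of Proposition \ref{unique}.}
Let $Q_0,Q_1$ be ground states with the same distribution function $\mu(\tau)=\meas\{Q_i>\tau\}$. It is finite for $\tau>0$, and
\begin{equation}\label{cake}
\int_0^\infty\mu(\tau)\,d\tau=M_1,\qquad\int_0^\infty j'(\tau)\mu(\tau)\,d\tau=M_j.
\end{equation}

\step1{Symmetry.}
Let $Q$ be one of the $Q_i$, and let $Q^*$ be its symmetric decreasing rearrangement in $x$ at fixed $v$. This operation preserves $M$, $J$ and $T$, so $D(Q^*)\le D(Q)$ by minimality. On the other hand, integrating \eqref{riesz} for $g=Q(\cdot,v)$ and $h=Q(\cdot,v')$ gives the reverse inequality. Hence equality holds in \eqref{riesz}, with finite sides, for almost every pair of nonzero slices. Fix a nonzero slice $Q(\cdot,v')$ for which this is true for almost every $v$. Its centre is unique, and almost every slice is symmetric decreasing about that centre. After a translation, we may therefore take $Q=Q^*$.

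Define $w(\tau,r)\ge0$ by
\[
\tfrac{4\pi}3\,w(\tau,|x|)^3=\meas\{v:\ Q(x,v)>\tau\}.
\]
It is nonincreasing in $r$, and with $\kappa=16\pi^2/3$ we have
\begin{equation}\label{volume}
\kappa\int_0^\infty w(\tau,r)^3r^2\,dr=\mu(\tau).
\end{equation}
Rearranging $Q$ in $v$ at fixed $x$ preserves $\rho_Q$ and $J$, and replaces each set $\{v:Q(x,v)>\tau\}$ by the ball $\{|v|<w(\tau,|x|)\}$. Since $\gamma_c$ increases strictly with $|v|$, this ball is, up to null sets, the only set of its volume which minimizes $\int\gamma_c\,dv$. By minimality, $Q$ equals this rearrangement:
\begin{equation}\label{layers}
Q(x,v)=\int_0^\infty\one_{|v|<w(\tau,|x|)}\,d\tau\qquad\text{a.e.}
\end{equation}
We translate both $Q_0$ and $Q_1$ in this way, and we shall prove that $Q_0=Q_1$.

\step2{The energy in terms of the inverse radius.}
Let $\Omega=\{(\tau,m):\ \tau>0,\ 0<m<\mu(\tau)\}$. We call a pair $(s,W)$ of Borel functions $\Omega\to(0,\infty)$ \emph{admissible} if, for each $\tau$, the function $s(\tau,\cdot)$ is locally Lipschitz and
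\begin{equation}\label{adm}
-\kappa\,\partial_ms=\frac{s^4}{W^3}\qquad\text{for a.e. }m.
\end{equation}
Equivalently, $r=1/s$ satisfies $\kappa W^3r^2\partial_mr=1$. In particular $r$ is continuous and strictly increasing in $m$, so its inverse is a Borel function of $(\tau,r)$. To such a pair we associate
\[
A_\tau=\bigcup_{0<m<\mu(\tau)}\Big\{|x|=\frac1{s(\tau,m)},\ |v|<W(\tau,m)\Big\},
\qquad F[s,W]=\int_0^\infty\one_{A_\tau}\,d\tau .
\]
The sets $A_\tau\subset\R^6$ are not required to be nested.

Each $Q_i$ is of the form $F[s_i,W_i]$. To see this, let $w_i$ be the function from Step 1 and fix $\tau$ with $\mu(\tau)>0$. By monotonicity and \eqref{volume}, $w_i(\tau,\cdot)$ is locally bounded above and away from zero on an interval $(0,R)$, where $R\le+\infty$, and vanishes for $r>R$. Hence
\[
r\longmapsto\kappa\int_0^rw_i(\tau,\xi)^3\xi^2\,d\xi
\]
is a locally bi-Lipschitz map of $(0,R)$ onto $(0,\mu(\tau))$. Let $r_i(\tau,\cdot)$ be its inverse. Then $s_i=1/r_i$ and $W_i=w_i(\tau,r_i)$ form an admissible pair, and \eqref{layers} reads $Q_i=F[s_i,W_i]$.

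Now let $F=F[s,W]$ for an arbitrary admissible pair. The substitutions $|x|=1/s(\tau,m)$ and $v=W(\tau,m)u$ give, for every Borel function $\psi\ge0$,
\begin{equation}\label{change}
\int_{A_\tau}\psi\Big(\frac1{|x|},v\Big)\,dx\,dv=\int_0^{\mu(\tau)}\frac3{4\pi}\int_{|u|<1}\psi(s,Wu)\,du\,dm.
\end{equation}
In particular $\meas A_\tau=\mu(\tau)$. Since $j'$ is increasing, $j(\meas E)\le\int_Ej'$ for every measurable $E\subset\R_+$. Taking $E=\{\tau:(x,v)\in A_\tau\}$ gives $j(F)\le\int_0^\infty j'(\tau)\one_{A_\tau}\,d\tau$. Thus, by \eqref{cake},
\begin{equation}\label{constraints}
M(F)=M_1,\qquad J(F)\le M_j.
\end{equation}
Integrating \eqref{change} in $\tau$, we also get
\begin{equation}\label{kinetic}
T(F)=\int_\Omega k(W),\qquad\text{where }\ k(W)=\frac3{4\pi}\int_{|u|<1}\gamma_c(Wu)\,du .
\end{equation}
The function $k$ is strictly increasing and strictly convex on $(0,\infty)$, as $\gamma_c$ is along rays. Finally, \eqref{change} shows that the image of $\rho_F\,dx$ under $x\mapsto1/|x|$ equals the image of Lebesgue measure on $\Omega$ under $s$. The density $\rho_F$ is radial, so by Newton's theorem $|x-x'|^{-1}$ can be replaced in $D(F)$ by $\min(|x|^{-1},|x'|^{-1})$. Hence
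\begin{equation}\label{potential}
D(F)=\frac1{8\pi}\iint_{\Omega\times\Omega}\min\big(s(\omega),s(\omega')\big)\,d\omega\,d\omega' .
\end{equation}

\step3{The midpoint.}
Define $s$ and $W$ on $\Omega$ by
\begin{equation}\label{mid}
s=\frac{s_0+s_1}2,\qquad\frac{s^4}{W^3}=\frac12\Big(\frac{s_0^4}{W_0^3}+\frac{s_1^4}{W_1^3}\Big).
\end{equation}
This pair is admissible, by averaging \eqref{adm}. H\"older's inequality gives
\[
s=\frac12\sum_{i=0,1}\Big(\frac{s_i^4}{W_i^3}\Big)^{1/4}W_i^{3/4}
\le\Big(\frac{s^4}{W^3}\Big)^{1/4}\Big(\frac{W_0+W_1}2\Big)^{3/4},
\]
that is, $W\le\frac12(W_0+W_1)$. Therefore
\begin{equation}\label{chain}
k(W)\le k\Big(\frac{W_0+W_1}2\Big)\le\frac{k(W_0)+k(W_1)}2 .
\end{equation}
Let $F=F[s,W]$. By \eqref{kinetic}, \eqref{chain}, \eqref{potential} and the concavity of the minimum,
\[
T(F)\le\frac{T(Q_0)+T(Q_1)}2,\qquad D(F)\ge\frac{D(Q_0)+D(Q_1)}2 .
\]
So $\calH_c(F)\le I$. But $F\in\calK$ by \eqref{constraints}, and \eqref{lower} gives $\calH_c(F)\ge I$. Thus equality holds throughout \eqref{chain} almost everywhere in $\Omega$. As $k$ is strictly convex and strictly increasing, $W_0=W_1=W$ almost everywhere. Then \eqref{mid} becomes
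\[
\Big(\frac{s_0+s_1}2\Big)^4=\frac{s_0^4+s_1^4}2,
\]
which forces $s_0=s_1$ almost everywhere. For almost every $\tau$, the continuous functions $s_0(\tau,\cdot)$ and $s_1(\tau,\cdot)$ therefore coincide. Differentiating the inverses of $r_i=1/s_i$ gives $w_0=w_1$ almost everywhere, and $Q_0=Q_1$ by \eqref{layers}.\qed

\begin{thebibliography}{99}

\bibitem{Bo} Borell, C., Convex set functions in $d$-space, Period. Math. Hungar. 6 (1975), 111--136.

\bibitem{CCH} Calvez, V.; Carrillo, J. A.; Hoffmann, F., Uniqueness of stationary states for singular Keller-Segel type models, arXiv:1905.07788.

\bibitem{CL} Cazenave, T.; Lions, P.-L., Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{CLY} Conlon, J. G.; Lieb, E. H.; Yau, H.-T., The $N^{7/5}$ law for charged bosons, Comm. Math. Phys. 116 (1988), 417--448.

\bibitem{DYY} Delgadino, M. G.; Yan, X.; Yao, Y., Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, Comm. Pure Appl. Math. 75 (2022), 3--59.

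\bibitem{GS} Glassey, R. T.; Schaeffer, J., On symmetric solutions of the relativistic Vlasov-Poisson system, Comm. Math. Phys. 101 (1985), 459--473.

\bibitem{GrS} Graf, G. M.; Schenker, D., On the molecular limit of Coulomb gases, Comm. Math. Phys. 174 (1995), 215--227.

\bibitem{GR1} Guo, Y.; Rein, G., Stable steady states in stellar dynamics, Arch. Ration. Mech. Anal. 147 (1999), 225--243.

\bibitem{GR2} Guo, Y.; Rein, G., Isotropic steady states in galactic dynamics, Comm. Math. Phys. 219 (2001), 607--629.

\bibitem{HR} Had\v zi\'c, M.; Rein, G., Global existence and nonlinear stability for the relativistic Vlasov-Poisson system in the gravitational case, Indiana Univ. Math. J. 56 (2007), 2453--2488.

\bibitem{LMR1} Lemou, M.; M\'ehats, F.; Rapha\"el, P., The orbital stability of the ground states and the singularity formation for the gravitational Vlasov Poisson system, Arch. Ration. Mech. Anal. 189 (2008), 425--468.

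\bibitem{LMR} Lemou, M.; M\'ehats, F.; Rapha\"el, P., Stable ground states for the relativistic gravitational Vlasov-Poisson system, Comm. Partial Differential Equations 34 (2009), 703--721; arXiv:0902.0894.

\bibitem{LMR2} Lemou, M.; M\'ehats, F.; Rapha\"el, P., Orbital stability of spherical galactic models, Invent. Math. 187 (2012), 145--194.

\bibitem{LMRi} Lemou, M.; M\'ehats, F.; Rigault, C., Stable ground states and self-similar blow-up solutions for the gravitational Vlasov-Manev system, arXiv:1006.0070.

\bibitem{LL} Lieb, E. H.; Loss, M., Analysis, second edition, Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{PLL} Lions, P.-L., The concentration-compactness principle in the calculus of variations. The locally compact case, I, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{LP} Lions, P.-L.; Perthame, B., Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system, Invent. Math. 105 (1991), 415--430.

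\bibitem{McC} McCann, R. J., A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem{Pf} Pfaffelmoser, K., Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data, J. Differential Equations 95 (1992), 281--303.

\bibitem{Ri} Rigault, C., Stability of isotropic steady states for the relativistic Vlasov-Poisson system, arXiv:1303.6140.

\bibitem{SS} S\'anchez, \'O.; Soler, J., Orbital stability for polytropic galaxies, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 781--802.

\bibitem{S} Schaeffer, J., Steady states in galactic dynamics, Arch. Ration. Mech. Anal. 172 (2004), 1--19.

\bibitem{Wol} Wolansky, G., On nonlinear stability of polytropic galaxies, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 15--48.

\end{thebibliography}
\end{document}
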